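% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}

\define\scrO{\Cal O}
\define\Cee{{\Bbb C}}
\define\Ar{{\Bbb R}}
\define\dbar{\bar\partial}
\define\Ker{\operatorname{Ker}}
\define\Hom{\operatorname{Hom}}

\topmatter
\title
Artin algebras, divisors, and Seiberg-Witten moduli spaces
\endtitle
\endtopmatter

\document

\specialhead Introduction \endspecialhead

On a K\"ahler surface $X$, an irreducible solution of the Seiberg-Witten
equations is determined up to gauge equivalence by a complex curve, the zero
divisor of its spinor \cite{12}. This identifies the moduli space, as a set,
with the Hilbert scheme of curves in a fixed homology class. Both spaces may be
singular and nonreduced, and a bijection says nothing about their structure
sheaves. The main theorem of Friedman and Morgan \cite{4, Theorem 2.6} asserts
that the bijection is an isomorphism of real analytic spaces. Our purpose is to
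give a short proof of this theorem, without their hypothesis that
$H^2(\scrO_X)=0$. The idea is that the classical argument for the bijection
works with coefficients in any real Artin local algebra, and that points with
values in such algebras detect the analytic structure.

The proof in \cite{4} builds a Fredholm model for the Hilbert scheme, computes
the cohomology of the Seiberg-Witten deformation complex, and uses the result
to match two Kuranishi models. The vanishing of $H^2(\scrO_X)$ is needed to
make part of the equations transverse, and the identification of the Fredholm
model with the usual Hilbert scheme is only outlined. A related comparison was
made by Brussee \cite{2}. The theorem is also known without the hypothesis on
$H^2(\scrO_X)$; see \cite{10} and \cite{11, Section 4.2}, where the analytic
isomorphism is attributed to Lupascu. That route passes through three further
moduli spaces. Monopoles are first identified with vortices. Okonek and Teleman
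\cite{9} embed the space of vortices in a gauge-theoretic space of holomorphic
pairs. Kosarew and Lupascu \cite{6} identify the latter with a space of pairs
constructed over the Picard variety, and this in turn with the space of
divisors.

We borrow from \cite{6}, whose authors credit it to Miyajima, the idea of
comparing moduli spaces over Artinian bases. There it is applied to two complex
analytic deformation problems. Here we use real Artin algebras, over which
complex conjugation and Hermitian norms still make sense, and apply it to the
Seiberg-Witten equations themselves. As a result none of the intermediate
spaces has to be constructed. We need no slice for the complex gauge group, no
Kuranishi model for the Hilbert scheme, and no knowledge of tangent or
obstruction spaces. The steps carried over to Artin algebras are familiar ones:
the vanishing of half of the spinor, due to Witten \cite{12}, and Bradlow's
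reduction \cite{1} of the remaining equation to that of Kazdan and Warner
\cite{5}. We prove both. Beyond the definitions of the two spaces, we assume
only textbook facts about elliptic operators and analytic functions.

In Section 1 we give a criterion for an isomorphism of real analytic spaces and
describe the points of the Hilbert scheme with values in an Artin algebra. In
Section 2 we do the same for the Seiberg-Witten moduli space and deduce the
theorem. Section 3 is not used in the proof. It recovers the description of the
tangent and obstruction spaces in \cite{4, Theorem 2.1}.

\specialhead 1. Points of the Hilbert scheme. \endspecialhead

Throughout, $R=\Ar\oplus\frak m$ is a finite-dimensional commutative local
$\Ar$-algebra with maximal ideal $\frak m$, and tensor products with $R$ are
taken over $\Ar$. If $U$ is open in a real Banach space $E$, an {\sl
$R$-point\/} of $U$ is an element of $U(R)=U+E\otimes\frak m$. Its {\sl
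reduction\/} is its component in $U$. An analytic map acts on $R$-points by its
Taylor series at the reduction, which is a finite sum since $\frak m$ is
nilpotent. This action respects composition. Thus $R$-points are defined for
analytic Banach manifolds, analytic isomorphisms are bijective on them, and
every identity between analytic maps remains true for them.

Real analytic spaces need not be reduced. A {\sl local model\/} is the subspace
of an open set $U\subseteq\Ar^n$ defined by finitely many analytic equations,
and its $R$-points are the solutions of these equations in $U(R)$.
Intrinsically, an element of $N(R)$ is a point $p$ of the space $N$ together
with a homomorphism of $\Ar$-algebras $\scrO_{N,p}\to R$. The following is a
form of a standard criterion in deformation theory.

\proclaim{Lemma 1.1} Let $M$ and $N$ be real analytic spaces, and let a
bijection $\theta_R\: N(R)\to M(R)$ be given for every $R$. Suppose that, near
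each point of $N$, all of the $\theta_R$ are induced by a single analytic map
between the ambient open sets of local models of $N$ and $M$. Then the
$\theta_R$ are induced by an isomorphism $N\to M$.
\endproclaim

\demo{Proof} The quotient maps $\scrO_{N,p}\to\scrO_{N,p}/\frak m_p^n$ are
$R$-points. By Krull's intersection theorem, a function on $N$ which vanishes
at all $R$-points is therefore zero. It follows that the given maps pull back
the equations of $M$ to zero on $N$, and that the resulting morphisms agree on
overlaps. We obtain a bijective morphism $\theta\: N\to M$. It suffices to show
that $\theta^*\:\scrO_{M,q}\to\scrO_{N,p}$ is an isomorphism when $q=\theta(p)$,
for then $\theta$ is a local isomorphism.

Since $p$ is the only point over $q$, the map
$\Hom(\scrO_{N,p},R)\to\Hom(\scrO_{M,q},R)$ is bijective. By Yoneda's lemma,
applied to the algebras $R$ with $\frak m^n=0$, the map
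$\scrO_{M,q}/\frak m_q^n\to\scrO_{N,p}/\frak m_p^n$ is an isomorphism for every
$n$. Hence $\theta^*$ is injective, again by Krull's theorem. Let $x_i$ be
ambient coordinates centered at $p$, and choose $a_i$ with $\theta^*a_i\equiv
x_i$ mod $\frak m_p^2$. By the inverse function theorem the $\theta^*a_i$ are
also the restrictions of a system of ambient coordinates. Every element of
$\scrO_{N,p}$ is thus a convergent power series in them, and $\theta^*$ is
surjective. \qed
\enddemo

Let $X$ be a compact connected complex surface and $L_0$ a $C^\infty$ Hermitian
line bundle on $X$. Let $H$ be the Hilbert scheme of effective divisors $D$,
the zero divisor being allowed, with $c_1(\scrO_X(D))=c_1(L_0)$ in
$H^2(X;\Bbb Z)$. If $X$ is not algebraic, this means the Douady space. Its
defining property \cite{3, 8} is that morphisms from a complex space $T$ to $H$
correspond to subspaces of $X\times T$ which are locally defined by one
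equation and which meet each $X\times\{t\}$ in a divisor of the given class.
Such a local equation is not a zero divisor.

We regard $H$ as a real analytic space by taking the real and imaginary parts
of its equations. To solve these in $R$ is to solve the original equations in
$\Cee\otimes R$. Hence $H(R)$ is the set of locally principal ideal sheaves in
$\scrO_X\otimes R$ whose reduction mod $\frak m$ is the ideal of a divisor of
class $c_1(L_0)$.

Fix $k\geq4$. Connections and sections will be of Sobolev class $L^2_k$, and
gauge transformations of class $L^2_{k+1}$. Let $\Cal P$ be the space of pairs
$(A,\alpha)$, where $A$ is a unitary connection on $L_0$ and $\alpha$ is a
section which is not identically zero. We identify $A$ with its $(0,1)$-part
$\dbar_A$. The group $\Cal G_\Cee$ of nowhere vanishing complex functions acts
analytically on $\Cal P$ by
$$\lambda\cdot(\dbar_A,\alpha)=
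(\dbar_A-\lambda^{-1}\dbar\lambda,\ \lambda\alpha).$$
Call an element of $\Cal P(R)$ {\sl holomorphic\/} if $F_A^{0,2}=0$ and
$\dbar_A\alpha=0$.

A holomorphic pair has a divisor in $H(R)$, defined as follows. In a smooth
local frame $s$ we have $\dbar_As=as$ with $\dbar a=0$. The Dolbeault lemma,
applied to the components of $a$ in a basis of $R$, gives locally
$a=\dbar\phi$ with $\phi$ of class $L^2_{k+1}$. The frame
$\varepsilon=e^{-\phi}s$ then satisfies $\dbar_A\varepsilon=0$, and any two
such frames differ by a unit of $\scrO_X\otimes R$. Write
$\alpha=f\varepsilon$. Then $f$ is a local section of $\scrO_X\otimes R$, and
these sections generate an ideal sheaf $\operatorname{div}(A,\alpha)$. The
reduction of $\alpha$ is a nonzero section of a holomorphic line bundle of
class $c_1(L_0)$. Thus $\operatorname{div}(A,\alpha)\in H(R)$, and $\alpha$ is
invertible on a dense open subset of $X$.

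\proclaim{Proposition 1.2} In the above notation:
\roster
\item"{(i)}" Every point of $H$ has a local model $T\subseteq B$, with $B$ a
ball in $\Cee^n$, and an analytic map $B\to\Cal P$, $t\mapsto p_t$, such that
for every $R$ and every $t\in T(R)$ the pair $p_t$ is holomorphic and has
divisor $t$.
\item"{(ii)}" The map $\operatorname{div}$ is a bijection from the set of
$\Cal G_\Cee(R)$-orbits of holomorphic pairs in $\Cal P(R)$ to $H(R)$.
\endroster
\endproclaim

\demo{Proof} (i) Let the given divisor $D$ correspond to $0\in T$. After
shrinking $B$, we can cover $X$ by finitely many coordinate balls $U_i$ so that
the universal divisor is defined in $U_i\times T$ by a holomorphic function
$f_i$ on $U_i\times B$. On $(U_i\cap U_j)\times T$ we have $f_i=g_{ij}f_j$ for
a cocycle of units $g_{ij}$. By Cartan's Theorem B, each $g_{ij}$ extends
holomorphically to the Stein manifold $(U_i\cap U_j)\times B$.

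Identify $L_0$ smoothly with $\scrO_X(D)$, write $\dbar$ for the resulting
operator, and let $s_i$ be the holomorphic frame in which the canonical section
is $f_i(\cdot,0)s_i$. Choose a partition of unity $\rho_i$ subordinate to the
$U_i$. For $t\in B$, define a section over $U_j$ by
$$\varepsilon_j=\sum_i\rho_i\,g_{ij}(\cdot,t)\,s_i.$$
At $t=0$ this is $s_j$. Shrinking $B$ again, we may assume that $\varepsilon_j$
has no zeros on the support of $\rho_j$. Define $p_t=(A,\alpha)$ by
$$\dbar_A=\dbar-\sum_j\rho_j\,\frac{\dbar\varepsilon_j}{\varepsilon_j},\qquad
\alpha=\sum_i\rho_i\,f_i(\cdot,t)\,s_i.$$
These expressions are smooth on $X\times B$ and holomorphic in $t$, so for
small $B$ they define an analytic map $B\to\Cal P$. If $t\in T(R)$, the
relations $g_{ij}=g_{il}g_{lj}$ and $f_i=g_{ij}f_j$ hold at $t$. The first gives
$\varepsilon_j=g_{lj}\varepsilon_l$, so that the forms
$\dbar\varepsilon_j/\varepsilon_j$ agree on overlaps and
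$\dbar_A\varepsilon_j=0$. The second gives $\alpha=f_j\varepsilon_j$. Thus
$p_t$ is holomorphic with divisor $t$.

(ii) The divisor is constant on orbits, and surjectivity follows from (i). If
$(A,\alpha)$ and $(A',\alpha')$ have the same divisor, then locally
$\alpha=f\varepsilon$ and $\alpha'=f\varepsilon'$ for the same $f$, with frames
satisfying $\dbar_A\varepsilon=\dbar_{A'}\varepsilon'=0$. The local units
$\varepsilon'/\varepsilon$ equal $\alpha'/\alpha$ on a dense open set, so they
patch to an element $\lambda\in\Cal G_\Cee(R)$. Since $\lambda$ takes
$\varepsilon$ to $\varepsilon'$, it takes $(A,\alpha)$ to $(A',\alpha')$. \qed
\enddemo

\specialhead 2. The Seiberg-Witten equations over an Artin algebra.
\endspecialhead

Now let $g$ be a K\"ahler metric on $X$ with K\"ahler form $\omega$. Every
Spin${}^c$ structure $\xi$ is the twist of the canonical one by a line bundle
$L_0$, and its determinant is $L=L_0^{\otimes2}\otimes K_X^{-1}$. A positive
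spinor is a pair $(\alpha,\beta)\in\Omega^0(L_0)\oplus\Omega^{0,2}(L_0)$. Using
the Chern connection on $K_X$, unitary connections $A$ on $L_0$ correspond to
unitary connections $\hat A$ on $L$. With $\Lambda$ denoting contraction with
$\omega$, put
$$\mu(A,\alpha)=i\Lambda F_{\hat A}+|\alpha|^2.$$
In the normalization of \cite{4}, the components of the Seiberg-Witten
equations are
$$\align
\tfrac12\bar\alpha\beta-F_A^{0,2}&=0,\tag1\\
\dbar_A\alpha+\dbar_A^*\beta&=0,\tag2\\
\mu(A,\alpha)-|\beta|^2&=0.\tag3
\endalign$$
As in \cite{4}, we assume that
$$\int_Xi\Lambda F_{\hat A}=2\pi\,\omega\cdot c_1(L)<0.\tag4$$
By (3), no solution then has $\alpha=0$. The case of the opposite sign reduces
to this one by conjugating $\xi$, which replaces $L_0$ by
$K_X\otimes L_0^{-1}$.

Let $\Cal M=\Cal M_g(\xi)$ be the space of solutions modulo the unitary gauge
group $\Cal G$. We recall the definition of its real analytic structure
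\cite{7, 10}. Through each solution there is a slice $\Sigma$ such that the
action maps $\Cal G\times\Sigma$ analytically isomorphically onto an open set
of configurations. The equations define a Fredholm map on $\Sigma$. In suitable
analytic coordinates this map is $(x,y)\mapsto(\kappa(x,y),y)$, with $x$ and
$\kappa$ finite-dimensional. The Kuranishi model of $\Cal M$ is the space
$\kappa(x,0)=0$. Let $\pi$ be the analytic map which sends a configuration in
$\Cal G\cdot\Sigma$ to its coordinate $x$; the maps $\pi$ also give the
transitions between models. Since this description involves only analytic
changes of coordinates, it applies to $R$-points. Thus $\Cal M(R)$ is the set
of $R$-valued solutions of (1)--(3) modulo $\Cal G(R)$, and $\pi$ sends such a
solution to its class.

\proclaim{Theorem 2.1} Let $X$ be a compact connected K\"ahler surface, and
suppose that $\omega\cdot c_1(L)<0$. Then the map which sends a solution
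$(A,\alpha,\beta)$ to the divisor of $\alpha$ is an isomorphism of real
analytic spaces $\Cal M_g(\xi)\to H$.
\endproclaim

The proof rests on two lemmas. The first disposes of $\beta$.

\proclaim{Lemma 2.2} The $R$-valued solutions of \rom{(1)--(3)} are exactly the
triples $(A,\alpha,0)$ such that $(A,\alpha)\in\Cal P(R)$ is holomorphic and
$\mu(A,\alpha)=0$.
\endproclaim

\demo{Proof} We must show that $\beta=0$ for every solution. Apply $\dbar_A$ to
(2), and use $\dbar_A^2\alpha=F_A^{0,2}\alpha$ and (1). This gives
$$P\beta=0,\qquad\text{where }P=\dbar_A\dbar_A^*+\tfrac12|\alpha|^2.$$
Let $A_0,\alpha_0,\beta_0,P_0$ be the reductions mod $\frak m$. If
$P_0\gamma=0$, then pairing with $\gamma$ and integrating shows that
$$\dbar_{A_0}^*\gamma=0,\qquad\bar\alpha_0\gamma=0.\tag5$$
Taking $\gamma=\beta_0$, we see from (1) and (2) that $(A_0,\alpha_0)$ is
holomorphic. Hence $\alpha_0$ is nonzero on a dense set, and (5) now shows that
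$P_0$ is injective.

Suppose that $\beta\equiv0$ mod $\frak m^j$, as is trivially the case for
$j=0$. Then $0=P\beta\equiv P_0\beta$ mod $\frak m^{j+1}$, and so
$\beta\equiv0$ mod $\frak m^{j+1}$. Since $\frak m$ is nilpotent, $\beta=0$.
\qed
\enddemo

Next we solve the equation $\mu=0$. Let $\Cal F$ be the space of real functions
of class $L^2_{k+1}$. They are $C^2$, since $k\geq4$.

\proclaim{Lemma 2.3} There is an analytic map $\Cal P\to\Cal F$, $p\mapsto
u(p)$, such that for every $R$ and every $p\in\Cal P(R)$, $u(p)$ is the unique
$u\in\Cal F\otimes R$ with $\mu(e^{u/2}\cdot p)=0$.
\endproclaim

\demo{Proof} First let $p=(A,\alpha)\in\Cal P$. The action of $e^{u/2}$ adds
$\frac12(\partial u-\dbar u)$ to $A$, and hence $-2\partial\dbar u$ to
$F_{\hat A}$. By the K\"ahler identities, $-2i\Lambda\partial\dbar$ is the
nonnegative Laplacian $\Delta=d^*d$ on functions. Thus
$$\mu(e^{u/2}\cdot p)=\Delta u+he^u-w,\qquad
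h=|\alpha|^2,\quad w=-i\Lambda F_{\hat A}.\tag6$$
Here $h\geq0$ is not identically zero, and $\int w>0$ by (4).

If $u$ and $u'$ give the same value in (6), then
$$\int_X|d(u-u')|^2+\int_Xh(e^u-e^{u'})(u-u')=0.$$
Both terms are nonnegative, so $u-u'$ is constant, and the constant is zero. In
the same way the derivative $\Delta+he^u\: L^2_{k+1}\to L^2_{k-1}$ is injective.
It is a compact perturbation of $\Delta$, so it has index zero and is
invertible. By the inverse function theorem,
$$(p,u)\mapsto\bigl(p,\ \mu(e^{u/2}\cdot p)\bigr)$$
is an analytic isomorphism of $\Cal P\times\Cal F$ onto an open subset of
$\Cal P\times L^2_{k-1}$. The lemma follows, for all $R$ at once, if this open
set contains $\Cal P\times\{0\}$.

It remains then to solve $\Delta u+he^u=w$, which we do by upper and lower
solutions as in \cite{5}. Shifting $u$ by a constant rescales $h$, so we may
assume that $\int h=\int w$. Solve $\Delta v=w-h$, and set
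$$u_-=v-\max v\leq0,\qquad u_+=v-\min v\geq0.$$
Choose a constant $C>\max(he^{u_+})$ and let
$\Theta u=(\Delta+C)^{-1}(w+Cu-he^u)$. By the maximum principle, $\Theta$
preserves order among functions $u\leq u_+$. Since
$$(\Delta+C)(u_\pm-\Theta u_\pm)=h(e^{u_\pm}-1),$$
we also have $u_-\leq\Theta u_-$ and $\Theta u_+\leq u_+$. The sequence
$\Theta^nu_-$ is therefore increasing and bounded. By dominated convergence its
limit is a bounded weak solution, which lies in $\Cal F$ by elliptic
regularity. \qed
\enddemo

\demo{Proof of Theorem \rom{2.1}} Every element of $\Cal G_\Cee(R)$ is uniquely
a product $\lambda e^{u/2}$ with $\lambda\in\Cal G(R)$ and $u\in\Cal F\otimes R$,
and $\mu$ is invariant under $\Cal G(R)$. By Lemma 2.3, each
$\Cal G_\Cee(R)$-orbit in $\Cal P(R)$ therefore meets $\mu=0$ in exactly one
$\Cal G(R)$-orbit. Together with Lemma 2.2 and Proposition 1.2(ii), this gives
bijections
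$$\Cal M(R)=\frac{\{\text{holomorphic pairs with }\mu=0\}}{\Cal G(R)}
\cong\frac{\{\text{holomorphic pairs}\}}{\Cal G_\Cee(R)}\cong H(R).$$
The composite sends a solution to its divisor. By Proposition 1.2(i), its
inverse is induced near any point of $H$, for all $R$, by the analytic map
$$t\mapsto\pi\bigl(e^{u(p_t)/2}\cdot p_t,\ 0\bigr).$$
The theorem now follows from Lemma 1.1. \qed
\enddemo

\noindent{\bf Remark.} The local model of $H$ used in \cite{4} is defined, on a
slice for $\Cal G_\Cee$ through a holomorphic pair $(\dbar,\sigma)$, by the
equations $\dbar a=0$ and $\Pi\eta=0$. Here $\eta=(\dbar+a)\alpha$, and $\Pi$ is
orthogonal projection onto $\Ker\dbar$. An $R$-point of this model with
reduction $(\dbar,\sigma)$ also satisfies $(\dbar+a)\eta=0$. As the operator
$(\Pi,\dbar)$ is injective, the induction in Lemma 2.2 gives $\eta=0$. So these
$R$-points are just the holomorphic pairs in the slice with that reduction.
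Proposition 1.2 and the proof of Lemma 1.1 then identify the germ of the model
with the germ of $H$. Thus Theorem 2.1 holds with either definition of the
Hilbert scheme.

\specialhead 3. Tangent and obstruction spaces. \endspecialhead

Fix a smooth solution $(A,\sigma,0)$ with divisor $D$, and write $\dbar$ for
$\dbar_A$. In this section all forms are $C^\infty$. Let $\Cal C$ be the
deformation complex at this solution, obtained by linearizing the action of
$\Cal G$ and the equations (1)--(3).

\proclaim{Theorem 3.1} We have $H^0(\Cal C)=0$, and there are natural
isomorphisms
$$H^1(\Cal C)\cong H^0(\scrO_D(D)),\qquad H^2(\Cal C)\cong H^1(\scrO_D(D)).$$
Hence there is an exact sequence
$$\gather
0\to H^0(L_0)/\Cee\sigma\to H^1(\Cal C)\to H^1(\scrO_X)@>{\sigma}>>H^1(L_0)\\
\to H^2(\Cal C)\to H^2(\scrO_X)@>{\sigma}>>H^2(L_0)\to0.
\endgather$$
\endproclaim

\demo{Proof} As in \cite{9}, form the mapping cone of multiplication by
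$\sigma$ on Dolbeault complexes:
$$\Cal E^q=\Omega^{0,q}(X)\oplus\Omega^{0,q-1}(L_0),\qquad
d_q(a,s)=(-\dbar a,\ \dbar s+a\sigma).$$
Since $\sigma\:\scrO_X\to\scrO_X(D)$ is injective with cokernel $\scrO_D(D)$,
we have $H^q(\Cal E)=H^{q-1}(\scrO_D(D))$. Let $V=\Omega^0(X;\Ar)$, so that
$\Cal E^0=V\oplus iV$. Let $\tau\:\Cal E^1\to V$ be the derivative of $\mu$, and
define $S\:\Cal E^3\to\Cal E^2$ by
$S\beta=(\frac12\bar\sigma\beta,\dbar^*\beta)$. Then $\Cal C$ is the complex
$$iV\to\Cal E^1\oplus\Cal E^3\to V\oplus\Cal E^2,$$
with differentials $f\mapsto(d_0f,0)$ and
$(x,\beta)\mapsto(\tau x,\ d_1x+S\beta)$.

By (6), $\tau d_0=2(\Delta+|\sigma|^2)$ on $V$. Moreover
$d_2S=\dbar\dbar^*+\frac12|\sigma|^2$. Both operators are self-adjoint and
elliptic, and we saw in Section 2 that they are injective. Thus they are
bijective, and
$$\Cal E^1=\Ker\tau\oplus d_0V,\qquad\Cal E^2=\Ker d_2\oplus S\Cal E^3.$$
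Accordingly $\Cal C$ is the direct sum of the two isomorphisms
$\tau\: d_0V\to V$ and $S\:\Cal E^3\to S\Cal E^3$ and of the complex
$iV\to\Ker\tau\to\Ker d_2$. This last complex is isomorphic to
$$\Cal E^0/V\to\Cal E^1/d_0V\to\Ker d_2.$$
As $d_0$ is injective, its cohomology groups are $0$, $H^1(\Cal E)$ and
$H^2(\Cal E)$. The exact sequence is the cohomology sequence of
$0\to\scrO_X\to\scrO_X(D)\to\scrO_D(D)\to0$. \qed
\enddemo

\Refs

\ref \no 1 \by S. B. Bradlow \paper Vortices in holomorphic line bundles over
closed K\"ahler manifolds \jour Comm. Math. Phys. \vol 135 \yr 1990
\pages 1--17 \endref

\ref \no 2 \by R. Brussee \paper The canonical class and the
$C^\infty$-properties of K\"ahler surfaces
\paperinfo arXiv:alg-geom/9503004 \endref

\ref \no 3 \by A. Douady \paper Le probl\`eme des modules pour les sous-espaces
analytiques compacts d'un espace analytique donn\'e \jour Ann. Inst. Fourier
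\vol 16 \yr 1966 \pages 1--95 \endref

\ref \no 4 \by R. Friedman and J. W. Morgan \paper Obstruction bundles,
semiregularity, and Seiberg-Witten invariants
\paperinfo arXiv:alg-geom/9509007 \endref

\ref \no 5 \by J. L. Kazdan and F. W. Warner \paper Curvature functions for
compact $2$-manifolds \jour Ann. of Math. \vol 99 \yr 1974 \pages 14--47
\endref

\ref \no 6 \by S. Kosarew and P. Lupascu \paper Moduli of simple holomorphic
pairs and effective divisors \paperinfo arXiv:math/9911096 \endref

\ref \no 7 \by J. W. Morgan \book The Seiberg-Witten Equations and Applications
to the Topology of Smooth Four-Manifolds \bookinfo Mathematical Notes \vol 44
\publ Princeton University Press \yr 1996 \endref

\ref \no 8 \by D. Mumford \book Lectures on Curves on an Algebraic Surface
\bookinfo Annals of Mathematics Studies \vol 59 \publ Princeton University Press
\yr 1966 \endref

\ref \no 9 \by Ch. Okonek and A. Teleman \paper The coupled Seiberg-Witten
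equations, vortices, and moduli spaces of stable pairs
\paperinfo arXiv:alg-geom/9505012 \endref

\ref \no 10 \bysame \paper Recent developments in Seiberg-Witten theory and
complex geometry \paperinfo arXiv:alg-geom/9612015 \endref

\ref \no 11 \bysame \paper Gauge theoretical equivariant Gromov-Witten
invariants and the full Seiberg-Witten invariants of ruled surfaces
\paperinfo arXiv:math/0102119 \endref

\ref \no 12 \by E. Witten \paper Monopoles and four-manifolds
\jour Math. Res. Lett. \vol 1 \yr 1994 \pages 769--796 \endref

\endRefs
\enddocument
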